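\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,titlesec,hyperref}

\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Cub}{\mathsf{Cub}}
\newcommand{\DCub}{\mathsf{DCub}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\im}{im}

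\title{\scshape Finite and first-order axiomatisations\\ of single-set cubical categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract --} We give single-set axiomatisations of cubical $\omega$-categories, with or without connections and inverses, that have finitely many operations and, apart from one dimension axiom, finitely many Horn axioms. They are built from one category and an action of Thompson's group $F$. This improves the equivalence theorems of Malbos, Massacrier and Struth, which use a dimension axiom together with infinitely many operations and further axioms. We also give single-set axiomatisations that are entirely first-order, with no dimension axiom. Finally we show that these improvements cannot be combined: a first-order axiomatisation is never Horn, and it has an infinite signature as soon as it represents the terminal $\omega$-category by a finite set.

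\smallskip
\textbf{Keywords --} Cubical $\omega$-categories, single-set categories, finite axiomatisability, Thompson's group.

\smallskip
\textbf{M.S.C. 2020 --} 18N30, 18C10, 03C20, 20F05.
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A cubical $\omega$-category consists of cubes of all dimensions that can be composed in each of their directions. These structures come from the work of Brown and Higgins in algebraic topology~\cite{BH81}. When equipped with connections they are equivalent to strict globular $\omega$-categories, by a theorem of Al-Agl, Brown and Steiner~\cite{ABS}. Lucas extended this theorem to $(\omega,p)$-categories, which have inverses above dimension $p$~\cite{Lucas}, and these now serve as a setting for higher-dimensional rewriting~\cite{MMS25}. The classical definitions use one set of cells for each dimension, and operations indexed by dimensions and directions. They give rise to categories $\Cub_\omega$, $\Cub^\Gamma_\omega$ and $\Cub^\Gamma_{(\omega,p)}$.

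With automated reasoning in mind, Malbos, Massacrier and Struth proved that each of these is equivalent to a category of structures carried by a single set~\cite{MMS}. Such a set $S$ has a category structure $(\delta_i^-,\delta_i^+,\circ_i)$, two symmetry maps and possibly two connection maps for each integer $i\geq 1$. It satisfies a list of axiom schemes with arithmetic side conditions, and the dimension axiom
\[
\forall x\in S\ \ \exists k\ \ \forall i>k,\quad \delta_i^-x=x.
\]
Two kinds of infinity thus remain. There are infinitely many operations and axioms, and the dimension axiom is not a first-order sentence about cells. The Isabelle formalisation in~\cite{MMS} handles both by using natural numbers alongside cells, and its authors report that the resulting arithmetic appears to obstruct counterexample search. One would like to replace all this by a finite first-order theory of one set. In this article we remove each of the two infinities, and we show that they cannot be removed together.

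Our first result is a finite axiomatisation. We take the dyadic rationals of $(0,1)$ as directions and let Thompson's group $F$ act on cells by renaming them. All compositions are then conjugate to a single one, and the action replaces the symmetry maps. The operations are two bijections and their inverses, two face maps, one composition and, if desired, two connection maps. The axioms are finitely many Horn sentences (Proposition~\ref{P:finite}) and one dimension axiom. The resulting categories are equivalent to $\Cub_\omega$, $\Cub^\Gamma_\omega$ and $\Cub^\Gamma_{(\omega,p)}$, for every $p\in\mathbb N$ (Theorems~\ref{T:main} and~\ref{T:inv}). Moreover, the finitely many Horn axioms alone prove the translation of every first-order sentence valid in the classical structures (Corollary~\ref{C:complete}).

Our second result is that the dimension axiom can be avoided altogether. Each of the three categories is equivalent to the category of all models of a one-sorted first-order theory (Theorem~\ref{T:fo}). This theory has an infinite signature and uses disjunctions.

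Our third result is that both features are necessary (Theorem~\ref{T:nogo}). No one-sorted Horn theory has a category of models equivalent to one of the three categories. Neither does any one-sorted first-order theory in a finite signature whose terminal model is finite. These statements concern arbitrary equivalences, so they do not depend on how cells are encoded. The condition on the terminal model says that the one-point $\omega$-category is represented by a finite set. It is represented by a singleton in~\cite{MMS} and in both of our axiomatisations.

Several ingredients are adapted from elsewhere. Cubical sets with permutations of directions were described as finitely supported actions by Pitts~\cite{Pitts}, following work of Staton, and finitely supported actions over a dense order are studied in~\cite{BKL}. Obtaining finite presentations from actions with finitely many orbits and finitely generated stabilisers is the mechanism behind Cornulier's finitely presented wreath products~\cite{Cornulier}. In algebraic logic, Sain used finitely presented semigroups of substitutions to a similar end~\cite{Sain}. Our impossibility proof relies on an observation of Richter~\cite{Richter} and on a preservation theorem of positive logic~\cite{BYP,Kamsma}.

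Section~\ref{S:dyadic} introduces the finite axiomatisation. Section~\ref{S:equiv} recalls the classical axioms and proves the equivalences. Section~\ref{S:fo} treats first-order axiomatisations, and Section~\ref{S:concl} lists what remains open. The proofs do not use the equivalences of~\cite{MMS}.

\section{Dyadic cubical categories}\label{S:dyadic}

After some preliminaries in Subsection~\ref{SS:prelim}, we define dyadic cubical categories in Subsection~\ref{SS:dyadic} and add connections and inverses in Subsection~\ref{SS:conn}. We state the axioms for all directions, as they are easier to read this way, and reduce them to finitely many sentences in Subsection~\ref{SS:finite}.

\subsection{Single-set categories and Thompson's group}\label{SS:prelim}

\subsubsection{Conventions}
Signatures are finitary, relation symbols have positive arity and structures may be empty. A partial operation is represented by its graph. Homomorphisms preserve operations and relations. By a \emph{Horn sentence} we mean a sentence $\forall\bar x\,(\chi\Rightarrow\exists\bar y\,\psi)$ in which $\chi$ and $\psi$ are finite conjunctions of atomic formulas. Such sentences are preserved by products of structures.

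The letters $\alpha,\beta$ range over $\{-,+\}$. An equation in an axiom is imposed whenever all composites of two variables occurring in it are defined. It then asserts that both sides are defined and equal.

\subsubsection{Single-set categories}
A \emph{single-set category}~\cite{MacLane} is a set $S$ with maps $\delta^\alpha:S\to S$ and a partial operation $\circ$, where $x\circ y$ is defined exactly when $\delta^+x=\delta^-y$, such that
\begin{gather*}
\delta^\alpha\delta^\beta x=\delta^\beta x,\qquad \delta^-(x\circ y)=\delta^-x,\qquad \delta^+(x\circ y)=\delta^+y,\\
\delta^-x\circ x=x=x\circ\delta^+x,\qquad (x\circ y)\circ z=x\circ(y\circ z).
\end{gather*}
The maps $\delta^-$ and $\delta^+$ have the same fixed points, the \emph{identities}. An element $x$ is \emph{invertible} if $x\circ y=\delta^-x$ and $y\circ x=\delta^+x$ for some $y$, which is then unique.

\subsubsection{Thompson's group}
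Let $D$ be the set of dyadic rationals in $(0,1)$, whose elements we call \emph{directions}, and let $\bar D=D\cup\{0,1\}$. The letters $A,B$ denote finite subsets of $D$, and $A\sm a$ stands for $A\sm\{a\}$.

The group $F$ consists of the increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many breakpoints, all dyadic, and with slopes that are integer powers of $2$. For $l<r$ in $\bar D$, let $F[l,r]$ be the subgroup of elements that are the identity outside $[l,r]$. Let $F_A$ be the stabiliser of $A$. We use the following facts; see Theorem~3.4 and Lemmas~4.2 and~4.4 of~\cite{CFP}.
\begin{enumerate}
\item[(F1)] $F$ has a presentation with two generators $t,u$ and two relations.
\item[(F2)] For each $n$, the group $F$ is transitive on the $n$-element subsets of $D$.
\item[(F3)] Each $F[l,r]$ is isomorphic to $F$.
\end{enumerate}
Cutting an element of $F_A$ at the points of $A$ shows that $F_A$ is the product of the groups $F[l,r]$ with $l,r$ consecutive in $A\cup\{0,1\}$. In particular, $F_A$ is finitely generated.

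\subsubsection{Supports}
For an $F$-set $S$, write $S(A)$ for the set of elements fixed by $F_A$ and $S^{(l,r)}$ for the set of elements fixed by $F[l,r]$. Then $S(A)$ increases with $A$, and it is the intersection of the $S^{(l,r)}$ with $l,r$ consecutive in $A\cup\{0,1\}$. Consequently
\begin{equation}\label{E:support}
S(A)\cap S^{(l,r)}=S\bigl(A\sm(l,r)\bigr)\qquad\text{for all $l<r$ in $A\cup\{0,1\}$.}
\end{equation}

\subsection{Dyadic cubical categories}\label{SS:dyadic}

\subsubsection{Definition}
A \emph{dyadic algebra} is a set $S$ of \emph{cells} with unary operations $t,t^{-1},u,u^{-1},\delta^-,\delta^+$ and a partial binary operation $\circ$ that satisfy Axioms (D1)--(D3).
\begin{enumerate}
\item[(D1)] The operations $t^{\pm1},u^{\pm1}$ define an action of $F$, and $(S,\delta^-,\delta^+,\circ)$ is a single-set category on which $F_{\{1/2\}}$ acts by automorphisms.
\end{enumerate}
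For $a\in D$, choose $g\in F$ with $g(1/2)=a$ and abbreviate
\[
\delta_a^\alpha x=g\delta^\alpha g^{-1}x,\qquad x\circ_a y=g(g^{-1}x\circ g^{-1}y).
\]
By (D1), this single-set category does not depend on the choice of $g$, and each $h\in F$ maps it isomorphically to the one in direction $h(a)$. We write $S^a$ for its set of identities.
\begin{enumerate}
\item[(D2)] For $a\neq b$ in $D$,
\begin{gather*}
\delta_a^\alpha\delta_b^\beta x=\delta_b^\beta\delta_a^\alpha x,\qquad
\delta_a^\alpha(x\circ_b y)=\delta_a^\alpha x\circ_b\delta_a^\alpha y,\\
(w\circ_a x)\circ_b(y\circ_a z)=(w\circ_b y)\circ_a(x\circ_b z).
\end{gather*}
\item[(D3)] For $l<a<r$ in $\bar D$, \ $S^{(l,r)}=S^{(l,a)}\cap S^a\cap S^{(a,r)}$.
\end{enumerate}
A \emph{dyadic cubical $\omega$-category} is a dyadic algebra that satisfies the \emph{dimension axiom}
\begin{enumerate}
\item[(Dim)] Every cell belongs to $S(A)$ for some finite $A\subseteq D$.
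\end{enumerate}
With homomorphisms as morphisms, these form the category $\DCub_\omega$.

\subsubsection{Explanation of axioms}
One may picture a cell as a function of coordinates $\xi_a\in[0,1]$, one for each direction $a$. The group $F$ renames coordinates without changing their order, and $\delta_a^-$ and $\delta_a^+$ set $\xi_a$ to $0$ and to $1$. Cells in $S^a$ do not depend on $\xi_a$, and cells in $S^{(l,r)}$ do not depend on any $\xi_a$ with $l<a<r$. The first notion of independence is expressed by face maps and the second by the action. Axiom (D3) says that they agree. Applied to the neighbours of $a$ in $A\cup\{0,1\}$, it gives
\begin{equation}\label{E:glue}
S(A\sm a)=S(A)\cap S^a\qquad\text{for all $a\in A$.}
\end{equation}

\subsection{Connections and inverses}\label{SS:conn}

\subsubsection{Connections}
For $a<b$ in $D$, put $S^{[a,b)}=S^a\cap S^{(a,b)}$. \emph{Connections} on a dyadic algebra are two partial unary operations $\gamma^-,\gamma^+$ that satisfy Axioms (D4)--(D8).
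\begin{enumerate}
\item[(D4)] The map $\gamma^\alpha$ has domain $S^{[1/4,1/2)}$ and commutes with the action of $F_{\{1/4,1/2\}}$.
\end{enumerate}
This domain is stable under $F_{\{1/4,1/2\}}$ by (D1). For $a<b$ we abbreviate $\gamma_{ab}^\alpha=g\gamma^\alpha g^{-1}$, where $g(1/4)=a$ and $g(1/2)=b$. This map has domain $S^{[a,b)}$ and does not depend on $g$, and $h\gamma_{ab}^\alpha=\gamma^\alpha_{h(a)h(b)}h$ for all $h\in F$. In the remaining axioms, $a<b$ and $c,d$ are directions.
\begin{enumerate}
\item[(D5)] If $c\notin[a,b]$ and $x,y\in S^{[a,b)}$, then
\[
\delta_c^\beta\gamma_{ab}^\alpha x=\gamma_{ab}^\alpha\delta_c^\beta x,\qquad
\gamma_{ab}^\alpha(x\circ_c y)=\gamma_{ab}^\alpha x\circ_c\gamma_{ab}^\alpha y.
\]
\item[(D6)] If $x\in S^{[a,b)}$ and $y\in S^{[a,b)}\cap S^b$, then
\[
\delta_a^\alpha\gamma_{ab}^\alpha x=x,\qquad
\delta_a^{-\alpha}\gamma_{ab}^\alpha x=\delta_b^{-\alpha}\gamma_{ab}^\alpha x=\delta_b^{-\alpha}x,\qquad
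\gamma_{ab}^\alpha y=y.
\]
\item[(D7)] If $l<a<b<r$ in $\bar D$, if $g\in F[l,r]$ sends $b$ to $a$, and if $x,y\in S^{(l,b)}\cap S^{(b,r)}$, then
\begin{gather*}
\delta_b^\alpha\gamma_{ab}^\alpha x=gx,\qquad
\gamma_{ab}^+x\circ_a\gamma_{ab}^-x=gx,\qquad
\gamma_{ab}^+x\circ_b\gamma_{ab}^-x=x,\\
\gamma_{ab}^+(x\circ_b y)=(\gamma_{ab}^+x\circ_a x)\circ_b(gx\circ_a\gamma_{ab}^+y),\\
\gamma_{ab}^-(x\circ_b y)=(\gamma_{ab}^-x\circ_a gy)\circ_b(y\circ_a\gamma_{ab}^-y).
\end{gather*}
\item[(D8)] If $b<c<d$, $x\in S^{[a,b)}\cap S^{[c,d)}$ and $y\in S^{[a,c)}$, then
\[
\gamma_{ab}^\alpha\gamma_{cd}^\beta x=\gamma_{cd}^\beta\gamma_{ab}^\alpha x,\qquad
\gamma_{ab}^\alpha\gamma_{bc}^\alpha y=\gamma_{bc}^\alpha\gamma_{ac}^\alpha y.
\]
\end{enumerate}
In the picture above, $\gamma_{ab}^+$ and $\gamma_{ab}^-$ substitute $\min(\xi_a,\xi_b)$ and $\max(\xi_a,\xi_b)$ for $\xi_b$. Dyadic cubical $\omega$-categories with connections form the category $\DCub_\omega^\gamma$.

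\subsubsection{Inverses}
A cell is \emph{$a$-invertible} if it is invertible for $\circ_a$. For $p\in\mathbb N$, let $\DCub^\gamma_{(\omega,p)}$ be the full subcategory of $\DCub_\omega^\gamma$ defined by the following axiom.
\begin{enumerate}
\item[(I$_p$)] Let $|B|=p+1$ and $a\in B$. If $\delta_b^\alpha x$ is $a$-invertible for all $b\in B\sm a$ and all $\alpha$, then $x$ is $a$-invertible.
\end{enumerate}
This axiom inspects $2p$ faces of $x$, whatever the dimension of $x$. For $p=0$ it says that $(S,\circ)$ is a groupoid.

\subsection{Finiteness of the axiomatisation}\label{SS:finite}

\begin{proposition}\label{P:finite}
Each of the systems \textup{(D1)--(D3)}, \textup{(D1)--(D8)}, and \textup{(D1)--(D8)} with \textup{(I$_p$)}, is equivalent to a finite set of Horn sentences.
\end{proposition}

\begin{proof}
By (F1), six equations say that $t^{\pm1},u^{\pm1}$ define an action. Each element of $F$ is then given by a term. By (F3), each condition $x\in S^{(l,r)}$ is a conjunction of two equations. In (D1) and (D4), the elements of the stabiliser that are compatible with the operations form a subgroup, so it suffices to impose compatibility for finitely many generators. Thus (D1) and (D4) amount to finitely many Horn sentences.

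In (D7), two choices of $g$ differ on the right by an element of $F[l,b]\times F[b,r]$, which fixes $x$ and $y$. Hence one $g$ for each $(l,a,b,r)$ suffices. Every remaining axiom is then a family of finite conjunctions of Horn sentences, indexed by tuples $\bar a$ of bounded length in $\bar D$. By equivariance, the instance for $\bar a$ holds at cells $\bar x$ if and only if the instance for $h\bar a$ holds at $h\bar x$. So one tuple from each $F$-orbit suffices, and by (F2) there are finitely many orbits.
\end{proof}

\section{Equivalence with classical cubical categories}\label{S:equiv}

Subsection~\ref{SS:classical} recalls the classical axioms. In Subsection~\ref{SS:equiv} we prove the equivalences with and without connections, and in Subsection~\ref{SS:equivinv} the equivalence for inverses. Subsection~\ref{SS:complete} shows that (Dim) is not needed for deductions.

\subsection{Cubical categories}\label{SS:classical}

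We follow~\cite{ABS,Lucas} and omit dimension indices. For $i\neq j$, let $i_j=i$ if $i<j$ and $i_j=i-1$ if $i>j$. This is the position of the $i$-th element of a list once the $j$-th has been deleted.

\subsubsection{Definition}
A \emph{classical cubical $\omega$-category} $C$ consists of sets $C_n$, for $n\in\mathbb N$, with maps $\partial_i^\alpha:C_n\to C_{n-1}$ and $\epsilon_i:C_{n-1}\to C_n$ and partial compositions $\star_i$ on $C_n$, for $1\leq i\leq n$. They satisfy the following axioms, where $i\neq j$.
\begin{enumerate}
\item[(C1)] $C_{n-1}$ and $C_n$ are the objects and arrows of a category with source $\partial_i^-$, target $\partial_i^+$, identities $\epsilon_i$ and composition $\star_i$, written in diagrammatic order.
\item[(C2)] $\partial_{i_j}^\alpha\partial_j^\beta=\partial_{j_i}^\beta\partial_i^\alpha$, \quad $\partial_i^\alpha(x\star_jy)=\partial_i^\alpha x\star_{j_i}\partial_i^\alpha y$, \\ $(w\star_ix)\star_j(y\star_iz)=(w\star_jy)\star_i(x\star_jz)$.
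\item[(C3)] $\epsilon_j\epsilon_{i_j}=\epsilon_i\epsilon_{j_i}$, \quad $\partial_i^\alpha\epsilon_j=\epsilon_{j_i}\partial_{i_j}^\alpha$, \quad $\epsilon_j(x\star_{i_j}y)=\epsilon_jx\star_i\epsilon_jy$.
\end{enumerate}
\emph{Connections} are maps $\Gamma_i^\alpha:C_{n-1}\to C_n$, for $1\leq i<n$, subject to the following axioms.
\begin{enumerate}
\item[(C4)] $\Gamma_i^\alpha\epsilon_{j_i}=\epsilon_j\Gamma_{i_j}^\alpha$ for $j\neq i,i+1$.
\item[(C5)] $\partial_j^\beta\Gamma_i^\alpha=\Gamma_{i_j}^\alpha\partial_{j_i}^\beta$ and $\Gamma_i^\alpha(x\star_{j_i}y)=\Gamma_i^\alpha x\star_j\Gamma_i^\alpha y$ for $j\neq i,i+1$.
\item[(C6)] $\partial_i^\alpha\Gamma_i^\alpha=\id$, \quad $\partial_i^{-\alpha}\Gamma_i^\alpha=\partial_{i+1}^{-\alpha}\Gamma_i^\alpha=\epsilon_i\partial_i^{-\alpha}$, \quad $\Gamma_i^\alpha\epsilon_i=\epsilon_i\epsilon_i$.
\item[(C7)] $\partial_{i+1}^\alpha\Gamma_i^\alpha=\id$, \quad $\Gamma_i^+x\star_i\Gamma_i^-x=\epsilon_{i+1}x$, \quad $\Gamma_i^+x\star_{i+1}\Gamma_i^-x=\epsilon_ix$,
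\begin{align*}
\Gamma_i^+(x\star_iy)&=(\Gamma_i^+x\star_i\epsilon_ix)\star_{i+1}(\epsilon_{i+1}x\star_i\Gamma_i^+y),\\
\Gamma_i^-(x\star_iy)&=(\Gamma_i^-x\star_i\epsilon_{i+1}y)\star_{i+1}(\epsilon_iy\star_i\Gamma_i^-y).
\end{align*}
\item[(C8)] $\Gamma_i^\alpha\Gamma_j^\beta=\Gamma_{j+1}^\beta\Gamma_i^\alpha$ for $i<j$, and $\Gamma_i^\alpha\Gamma_i^\alpha=\Gamma_{i+1}^\alpha\Gamma_i^\alpha$.
\end{enumerate}
\emph{Functors} are families of maps $C_n\to C'_n$ that preserve all operations. This defines the category $\Cub_\omega$ and, with connections, the category $\Cub_\omega^\Gamma$.

\subsubsection{Inverses}
A cell $x\in C_n$ has a \emph{$\star_i$-invertible shell} if $\partial_j^\alpha x$ is $\star_{i_j}$-invertible for all $j\neq i$ and all $\alpha$. An object of $\Cub_\omega^\Gamma$ is an \emph{$(\omega,p)$-category} if, for $n>p$ and $1\leq i\leq n$, each $n$-cell with a $\star_i$-invertible shell is $\star_i$-invertible. These objects form the full subcategory $\Cub^\Gamma_{(\omega,p)}$.

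\subsection{Equivalence with and without connections}\label{SS:equiv}

\begin{theorem}\label{T:main}
There are equivalences of categories
\[
\DCub_\omega\simeq\Cub_\omega\qquad\text{and}\qquad\DCub_\omega^\gamma\simeq\Cub_\omega^\Gamma.
\]
\end{theorem}

The proof occupies this subsection. We write it for the second equivalence. Deleting all references to connections gives the first.

\subsubsection{Matchings}
Let $S$ be an $F$-set with operations $\delta_a^\alpha,\circ_a,\gamma_{ab}^\alpha$ and let $C$ be a family of sets with operations $\partial_i^\alpha,\epsilon_i,\star_i,\Gamma_i^\alpha$. A \emph{matching} of $C$ with $S$ is a family of bijections $\phi_A:C_{|A|}\to S(A)$ such that, whenever $a$ is the $i$-th element of $A$,
\begin{gather}
g\phi_A=\phi_{gA}\quad(g\in F),\qquad \phi_A\epsilon_i=\phi_{A\sm a},\label{M1}\\
\delta_a^\alpha\phi_A=\phi_{A\sm a}\partial_i^\alpha,\qquad \phi_Ax\circ_a\phi_Ay=\phi_A(x\star_iy),\label{M2}\\
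\gamma_{ab}^\alpha\phi_{A\sm a}=\phi_A\Gamma_i^\alpha\quad\text{if $b$ is the $(i+1)$-th element of $A$.}\label{M3}
\end{gather}

\subsubsection{The construction $(-)^c$}
Let $S$ satisfy (D1), (D3) and (D4). Put $A_n=\{1-2^{-i}\mid 1\leq i\leq n\}$ and $S^c_n=S(A_n)$. For $|A|=n$, let $\phi_A:S^c_n\to S(A)$ be the action of any $g$ with $gA_n=A$. Such a $g$ exists by (F2) and is unique up to $F_{A_n}$. So $\phi_A$ is a well-defined bijection, and $g\phi_A=\phi_{gA}$ for all $g\in F$.

Let $a\in A$. The operations $\delta_a^\alpha$ and $\circ_a$ commute with $F_A$ and therefore preserve $S(A)$. By~\eqref{E:glue}, $\delta_a^\alpha$ maps $S(A)$ into $S(A\sm a)$. If $b$ follows $a$ in $A$, then $S(A\sm a)\subseteq S^{[a,b)}$ by~\eqref{E:glue}, and $\gamma_{ab}^\alpha$ maps $S(A\sm a)$ into $S(A)$ because it commutes with $F_A$. We may thus use \eqref{M1}--\eqref{M3} to define $\epsilon_i$, $\partial_i^\alpha$, $\star_i$ and $\Gamma_i^\alpha$ on $S^c$. By equivariance and (F2), these definitions depend only on $|A|$ and $i$. Hence $S^c$ is matched with $S$.

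\begin{lemma}\label{L:translate}
Let $S$ satisfy \textup{(D1)}, \textup{(D3)} and \textup{(D4)}, and let $C$ be matched with $S$. Then $C$ satisfies \textup{(C1)}, \textup{(C3)} and \textup{(C4)}. For $k\in\{2,5,6,7,8\}$, if $S$ satisfies \textup{(D$k$)} then $C$ satisfies \textup{(C$k$)}, and the converse holds if $S$ satisfies \textup{(Dim)}.
\end{lemma}

\begin{proof}
For $a\in A$, the set $S(A)$ is a subcategory of $(S,\circ_a)$ whose set of identities is $S(A\sm a)$. This gives (C1). Let $a,c\in A$ have positions $i\neq j$, and put $A'=A\sm\{a,c\}$. Then
\begin{gather*}
\phi_A\epsilon_j\epsilon_{i_j}=\phi_{A'}=\phi_A\epsilon_i\epsilon_{j_i},\qquad
\phi_{A\sm a}\partial_i^\alpha\epsilon_j=\delta_a^\alpha\phi_{A\sm c}=\phi_{A\sm a}\epsilon_{j_i}\partial_{i_j}^\alpha,\\
\phi_A\epsilon_j(x\star_{i_j}y)=\phi_{A\sm c}x\circ_a\phi_{A\sm c}y=\phi_A(\epsilon_jx\star_i\epsilon_jy).
\end{gather*}
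If $b\neq c$ has position $i+1$, then also $\phi_A\Gamma_i^\alpha\epsilon_{j_i}=\gamma_{ab}^\alpha\phi_{A'}=\phi_A\epsilon_j\Gamma_{i_j}^\alpha$. As the maps $\phi$ are injective, (C3) and (C4) follow.

We now identify each remaining (C$k$) with a set of instances of (D$k$).

\emph{Case $k=2$.} We have $\delta_a^\alpha\delta_c^\beta\phi_A=\phi_{A'}\partial_{i_j}^\alpha\partial_j^\beta$. The composition $\circ_c$ corresponds to $\star_j$ on $S(A)$ and to $\star_{j_i}$ on $S(A\sm a)$. So (C2) says that (D2) holds for directions in $A$ and cells in $S(A)$.

In the other cases, $a$ and $b$ have positions $i$ and $i+1$ in $A$.

\emph{Case $k=5$.} If $c$ has position $j\neq i,i+1$, then
\[
\delta_c^\beta\gamma_{ab}^\alpha\phi_{A\sm a}=\phi_{A\sm c}\partial_j^\beta\Gamma_i^\alpha,\qquad
\gamma_{ab}^\alpha\delta_c^\beta\phi_{A\sm a}=\phi_{A\sm c}\Gamma_{i_j}^\alpha\partial_{j_i}^\beta.
\]
With the above description of $\circ_c$, we see that (C5) is (D5) for $c\in A$ and cells in $S(A\sm a)$.

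\emph{Cases $k=6,7$.} Let $l<r$ in $\bar D$ satisfy $A\cap(l,r)=\{a,b\}$, and let $g\in F[l,r]$ send $b$ to $a$. Such data exist: take the neighbours of $a,b$ in $A\cup\{0,1\}$, and restrict to $[l,r]$ an element that maps $A\sm a$ to $A\sm b$. Then $g(A\sm a)=A\sm b$ and $S(A\sm a)\subseteq S^{(l,b)}\cap S^{(b,r)}$. Writing $\hat x=\phi_{A\sm a}x$, we have
\begin{gather*}
\hat x=\phi_A\epsilon_ix,\qquad g\hat x=\phi_{A\sm b}x=\phi_A\epsilon_{i+1}x,\qquad \gamma_{ab}^\alpha\hat x=\phi_A\Gamma_i^\alpha x,\\
\delta_b^\beta\hat x=\phi_{A\sm a}\epsilon_i\partial_i^\beta x=\phi_{A\sm b}\epsilon_i\partial_i^\beta x,\qquad
\hat x\circ_b\hat y=\phi_{A\sm a}(x\star_iy).
\end{gather*}
In particular, $\hat x\in S^b$ if and only if $x\in\im\epsilon_i$. Substituting these expressions turns (D6) and (D7), for cells in $S(A\sm a)$, into (C6) and (C7), equation by equation.

\emph{Case $k=8$.} If $c,d$ have positions $j+1,j+2$ with $i<j$, then
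\[
\gamma_{ab}^\alpha\gamma_{cd}^\beta\phi_{A\sm\{a,c\}}=\phi_A\Gamma_i^\alpha\Gamma_j^\beta,\qquad
\gamma_{cd}^\beta\gamma_{ab}^\alpha\phi_{A\sm\{a,c\}}=\phi_A\Gamma_{j+1}^\beta\Gamma_i^\alpha.
\]
If $c$ has position $i+2$, then
\[
\gamma_{ab}^\alpha\gamma_{bc}^\alpha\phi_{A\sm\{a,b\}}=\phi_A\Gamma_i^\alpha\Gamma_i^\alpha,\qquad
\gamma_{bc}^\alpha\gamma_{ac}^\alpha\phi_{A\sm\{a,b\}}=\phi_A\Gamma_{i+1}^\alpha\Gamma_i^\alpha.
\]
So the two equations of (C8) are those of (D8) for cells in $S(A\sm\{a,c\})$ and $S(A\sm\{a,b\})$, respectively.

Thus (D$k$) implies (C$k$). For the converse, assume (Dim) and consider any instance of an equation of (D$k$). Choose $A$ containing all directions named in it and such that its cells lie in $S(A)$. Whenever the cells are assumed to lie in some $S^{(v,w)}$, remove from $A$ the points of $(v,w)$ that are not named in the instance. By~\eqref{E:support} and~\eqref{E:glue}, the instance is now one of those described above, so it follows from (C$k$).
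\end{proof}

\begin{lemma}\label{L:colimit}
Every $C$ in $\Cub_\omega^\Gamma$ is matched with an object $C^d$ of $\DCub_\omega^\gamma$.
\end{lemma}

\begin{proof}
Assign $C_{|A|}$ to each finite $A\subseteq D$, and $\epsilon_i$ to the inclusion $A\sm a\subseteq A$ when $a$ has position $i$. By the first equation of (C3), this extends to a functor on the directed poset of finite subsets of $D$. Let $S=C^d$ be its colimit in sets and $\phi_A:C_{|A|}\to S$ the canonical maps. They are injective because the $\epsilon_i$ are.

Elements of $F$ preserve positions, so $g\phi_A=\phi_{gA}$ defines an action on $S$. Define $\delta_a^\alpha$ and $\circ_a$ by~\eqref{M2}. The sets $A$ containing $a$ are cofinal, and the last two equations of (C3) say that the definitions are unaffected by adding a point to $A$. By (C1) we obtain single-set categories, and $g$ maps the one in direction $a$ isomorphically to the one in direction $g(a)$. Taking $\delta^\alpha=\delta^\alpha_{1/2}$ and ${\circ}={\circ_{1/2}}$ gives (D1). Since $\partial_i^\alpha\epsilon_i=\id$, we also have
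\begin{equation}\label{E:image}
\im\phi_{A\sm a}=\im\phi_A\cap S^a\qquad(a\in A).
\end{equation}

We claim that $\im\phi_A=S(A)$. The inclusion from left to right is clear. Let $x\in S(A)$ and choose $B\supseteq A$ with $x\in\im\phi_B$. Move each point of $B\sm A$ slightly to the right. By (F2), this is achieved by some $g\in F_A$ with $gB\cap B=A$. Then $x=gx\in\im\phi_{gB}$. For each $b\in B\sm A$, equation~\eqref{E:image} for the set $gB\cup\{b\}$ shows that $x\in S^b$. Using~\eqref{E:image} again, we remove these points from $B$ one at a time and find $x\in\im\phi_A$. This proves the claim, and with it (Dim) and~\eqref{E:glue}.

For (D3), let $x$ belong to either side. By (Dim) and~\eqref{E:support}, $x\in S(A)$ for some $A$ such that $l,a,r$ are consecutive in $A\cup\{0,1\}$. The intersections of the two sides with $S(A)$ are $S(A\sm a)$ and $S(A)\cap S^a$, which agree by~\eqref{E:glue}. So $x$ belongs to both sides.

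Likewise, $S^{[a,b)}$ is the directed union of the sets $S(A\sm a)$ over those $A$ in which $a,b$ are consecutive. Define $\gamma_{ab}^\alpha$ on it by~\eqref{M3}. By (C4), this is unaffected by adding a point $c\notin[a,b]$ to $A$. The definition is equivariant, so (D4) holds. The $\phi_A$ now form a matching, and Lemma~\ref{L:translate} gives the remaining axioms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:translate}, $S^c$ lies in $\Cub_\omega^\Gamma$ for every $S$ in $\DCub_\omega^\gamma$. Let $C,C'$ be matched with objects $S,S'$ of $\DCub_\omega^\gamma$, and consider the equations
\[
f\phi_A=\phi'_Af_{|A|}\qquad\text{for all $A$.}
\]
A homomorphism $f:S\to S'$ is equivariant, so it determines a unique family $(f_n)$ satisfying them. This family is a functor by \eqref{M1}--\eqref{M3}. Conversely, a functor $(f_n)$ commutes with the $\epsilon_i$, so by~\eqref{M1} and (Dim) it determines a unique map $f$. This map is a homomorphism, since under (Dim) every application of an operation of $S$ is of one of the forms in \eqref{M1}--\eqref{M3}. The correspondence respects composition and identities. Hence $(-)^c$ is a fully faithful functor. Both $C$ and $(C^d)^c$ are matched with $C^d$, so they are isomorphic, and $(-)^c$ is essentially surjective.
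\end{proof}

The single-set category associated with $C$ in~\cite{MMS} sits inside $C^d$. Its underlying set is $\bigcup_nC^d(A_n)$, and its $i$-th composition is ours in direction $1-2^{-i}$.

\subsection{Equivalence for inverses}\label{SS:equivinv}

\begin{theorem}\label{T:inv}
For each $p\in\mathbb N$, the functor $(-)^c$ restricts to an equivalence $\DCub^\gamma_{(\omega,p)}\simeq\Cub^\Gamma_{(\omega,p)}$.
\end{theorem}

\begin{proof}
Let $S$ be a dyadic algebra with connections and let $a\in A$. As $F_A$ acts by automorphisms of $(S,\circ_a)$ and inverses are unique, the $a$-inverse of a cell of $S(A)$ lies in $S(A)$ if it exists. Therefore $S^c$ is an $(\omega,p)$-category if and only if the following holds.
\begin{enumerate}
\item[$(*)$] If $|A|>p$, $a\in A$, $x\in S(A)$ and all $\delta_b^\alpha x$ with $b\in A\sm a$ are $a$-invertible, then $x$ is $a$-invertible.
\end{enumerate}
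Axiom (I$_p$) implies $(*)$: apply it to any $B\subseteq A$ of size $p+1$ that contains $a$.

Conversely, assume $(*)$ and (Dim), and fix $a\in B$ with $|B|=p+1$. We show by induction on $|A|$, for $A\supseteq B$, that every $x\in S(A)$ satisfying the hypothesis of (I$_p$) is $a$-invertible. Let $c\in A\sm B$. By (D2), $\delta_c^\beta$ is an endofunctor of $(S,\circ_a)$ that commutes with the $\delta_b^\alpha$ for $b\in B$. So $\delta_c^\beta x$ also satisfies the hypothesis of (I$_p$). It lies in $S(A\sm c)$ and is thus $a$-invertible by induction. The faces of $x$ in the directions of $B\sm a$ are $a$-invertible by assumption, so $(*)$ applies to $x$. Hence (I$_p$) holds, and Theorem~\ref{T:main} gives the result.
\end{proof}

\subsection{Deduction without the dimension axiom}\label{SS:complete}

The set $S^c_n$ is defined in $S$ by finitely many equations, and each operation of $S^c$ is given by a term. Relativising quantifiers and substituting these terms translates each first-order sentence $\psi$ of the many-sorted classical language into a sentence $\psi^d$ that holds in $S$ if and only if $\psi$ holds in $S^c$.

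\begin{corollary}\label{C:complete}
A first-order sentence $\psi$ holds in all objects of $\Cub_\omega$, $\Cub_\omega^\Gamma$ or $\Cub^\Gamma_{(\omega,p)}$ if and only if $\psi^d$ is a first-order consequence of the corresponding finite set of Horn sentences in Proposition~\ref{P:finite}.
\end{corollary}

\begin{proof}
The proofs that $S^c$ satisfies the classical axioms did not use (Dim). So if $\psi$ is valid, then $\psi^d$ holds in every model of the Horn sentences. The converse follows from $C\cong(C^d)^c$.
\end{proof}

\section{First-order axiomatisations}\label{S:fo}

We now ask whether the equivalences themselves can be obtained without a dimension axiom. Throughout this section, $\K$ is any one of $\Cub_\omega$, $\Cub_\omega^\Gamma$ and $\Cub^\Gamma_{(\omega,p)}$, and $\Mod(T)$ is the category of all models of a first-order theory $T$ and their homomorphisms. Subsection~\ref{SS:fo} gives a positive answer and Subsection~\ref{SS:nogo} establishes its limits.

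\subsection{An axiomatisation without dimension axiom}\label{SS:fo}

\begin{theorem}\label{T:fo}
There is a recursive one-sorted first-order theory $T_\K$ with $\Mod(T_\K)\simeq\K$, whose terminal model has one element.
\end{theorem}

By compactness, one must expect models with cells of non-standard dimension. We choose the operations so that such cells are indistinguishable from $0$-cells.

\subsubsection{The theory}
For each $n\geq1$, the signature has a unary predicate $Q_n$, a unary function symbol for each classical unary operation with domain $C_n$, and ternary relation symbols $R_{n,1},\dots,R_{n,n}$. One may read $Q_n(x)$ as saying that the operations of dimension $n$ ignore $x$. In a structure $W$ we have the definable sets
\[
W_n^N=\bigcap\{Q_m\mid 1\leq m\leq N,\ m\neq n\}\qquad(0\leq n\leq N),
\]
where the empty intersection is $W$. The axioms of $T_\K$, for distinct $m,n\geq 1$ and $N\geq1$, are as follows.
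\begin{enumerate}
\item[(W1)] $Q_m(x)$ or $Q_n(x)$.
\item[(W2)] If $Q_n(x)$, then $R_{n,i}(x,x,x)$, and $fx=x$ for each operation $f$ with domain $C_n$.
\item[(W3)] If $R_{n,i}(x,y,z)$, then $x=y=z$ or $x,y,z\in Q_m$.
\item[(W4)] The operations between dimensions at most $N$ restrict to the sets $W_0^N,\dots,W_N^N$, and there they satisfy all axioms of $\K$ that involve only these dimensions. Here $\epsilon_1:W_0^N\to W_1^N$ is the inclusion, and the graph of $\star_i$ is the restriction of $R_{n,i}$ to $W_n^N$.
\end{enumerate}
For each $N$, (W4) is a finite list of first-order sentences.

\begin{proof}[Proof of Theorem~\ref{T:fo}]
Let $C\in\K$. By (C3), all composites of degeneracies $C_0\to C_n$ are equal to one injective map $\iota_n$. By (C1) and (C6), each unary operation $C_n\to C_m$ sends $\iota_nv$ to $\iota_mv$, and $\iota_nv\star_i\iota_nv=\iota_nv$. Let $C^w$ be the disjoint union of the $C_n$ with each $\iota_nv$ identified with $v$. Inside $C^w$ we have $C_m\cap C_n=C_0$ for $m\neq n$. Put $Q_n=\bigcup_{m\neq n}C_m$, so that $C^w=C_n\cup Q_n$ and $C_n\cap Q_n=C_0$. Extend each unary operation on $C_n$ by the identity on $Q_n$. Let $R_{n,i}$ be the union of the graph of $\star_i$ on $C_n$ and the set of triples $(x,x,x)$ with $x\in Q_n$.

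Axioms (W1)--(W3) are immediate. For $W=C^w$ we have $W_n^N=C_n\sqcup E_N$, where $E_N=\bigcup_{m>N}(C_m\sm C_0)$. All operations of dimension at most $N$ act trivially on $E_N$. So the structure in (W4) is the truncation of the disjoint union of $C$ with one copy of the terminal $\omega$-category for each element of $E_N$. The axioms of $\K$ are preserved by disjoint unions, and (W4) follows.

A functor $C\to C'$ induces a homomorphism $C^w\to C'^w$. Conversely, a homomorphism maps $C_n=\bigcap_{m\geq 1,\,m\neq n}Q_m$ into $C'_n$ and so comes from a unique functor. Thus $(-)^w$ is fully faithful.

Finally, let $W$ be any model and put $C_n=\bigcap_{N\geq n}W_n^N$, a decreasing intersection. The unary operations restrict to these sets by (W4). Two composable cells of $C_n$ have a unique composite in each $W_n^N$. This composite is therefore independent of $N$ and lies in $C_n$. The same argument applies to the inverses required in $(\omega,p)$-categories. Hence $C\in\K$. By (W1), each element lies outside at most one $Q_n$. It follows that $W=\bigcup_nC_n$, that $C_m\cap C_n=C_0$ for $m\neq n$, and that $Q_n=\bigcup_{m\neq n}C_m$. By (W2), $\iota_n$ is the inclusion and the unary operations are those of $C^w$. By (W3), a triple in $R_{n,i}$ that is not contained in $C_n$ has the form $(x,x,x)$ with $x\in Q_n$, and all such triples belong to $R_{n,i}$ by (W2). Therefore $W\cong C^w$.
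\end{proof}

\subsection{Obstructions}\label{SS:nogo}

\begin{theorem}\label{T:nogo}
Let $T$ be a one-sorted first-order theory with $\Mod(T)\simeq\K$.
\begin{enumerate}
\item[\textup{(i)}] The models of $T$ are not closed under products of structures. In particular, $T$ is not a Horn theory.
\item[\textup{(ii)}] If the terminal model of $T$ is finite, then the signature of $T$ is infinite.
\end{enumerate}
\end{theorem}

Part (i) is a variant of the familiar argument that a one-sorted algebraic category has a finitely presentable generator. Most of the work goes into (ii), where products of models are not available.

\subsubsection{Setting}
We replace function symbols by their graphs, which changes neither homomorphisms nor products. We identify $\K$ with $\Mod(T)$ along the equivalence. Thus an object has \emph{cells}, as an $\omega$-category, and \emph{elements}, as a model. The category $\K$ is defined by a many-sorted limit theory, so it is cocomplete~\cite[Chapter~5]{AR}.

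Let $Z$ be the terminal object. Morphisms $Z\to X$ correspond to $0$-cells of $X$. A \emph{pointed object} is an object $X$ with a morphism $Z\to X$. This morphism has a retraction, and we regard $Z$ as a subset of $X$. A morphism into $X$ is \emph{zero} if it factors through $Z\to X$, or equivalently if it sends all elements into $Z$.

The first lemma is due to Richter~\cite{Richter}. We include the short proof.

\begin{lemma}\label{L:richter}
Directed colimits in $\Mod(T)$ are computed as colimits of structures.
\end{lemma}

\begin{proof}
Let $(M_i)_{i\in I}$ be a directed system of models. The case where all $M_i$ are empty is trivial, so after passing to a cofinal subset we may assume that none is. Let $L$ be the colimit of structures, $M$ the colimit in $\Mod(T)$ and $c:L\to M$ the comparison map. Choose an ultrafilter $\mathcal V$ on $I$ containing all sets $\{j\mid j\geq i\}$, and let $N=\prod_{\mathcal V}M_i$. The transition maps induce a homomorphism $e:L\to N$ that is injective and reflects relations. As $N$ is a model, $e=hc$ for some $h:M\to N$. So $c$ is injective and reflects relations.

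The maps $M_i\to M$ induce $k:N\to M^{\mathcal V}$. The morphism $kh$ agrees with the diagonal on each $M_i$, hence on $M$. Thus each element of $M$ lies in the image of $M_i$ for almost all $i$, and $c$ is surjective.
\end{proof}

The test objects in the next lemma come from the relationship between chain complexes and cubical abelian groups~\cite{BH03}.

\begin{lemma}\label{L:test}
For each $n\geq1$ there is a non-terminal $K_n\in\K$ with exactly one cell in each dimension below $n$.
\end{lemma}

\begin{proof}
Let the $m$-cells be the cellular $n$-cochains of $[0,1]^m$ with coefficients in $\mathbb Z/2$. This group vanishes exactly when $m<n$. Faces, degeneracies and the connections $\Gamma_i^+,\Gamma_i^-$ are induced by face inclusions, projections, and the minimum and maximum of coordinates $i$ and $i+1$. The axioms that do not involve compositions hold by functoriality.

Put $x\star_iy=x-\epsilon_i\partial_i^+x+y$. This formula makes every reflexive graph of abelian groups a groupoid, and every additive morphism of such graphs a functor. That gives (C1)--(C5), including interchange because $\star_j$ is itself additive, and it makes all cells invertible. By (C6) and $\partial_{i+1}^\alpha\Gamma_i^\alpha=\id$, both sides of each of the last two equations of (C7) equal $\Gamma_i^\alpha x-\epsilon_i\epsilon_i\partial_i^+x+\Gamma_i^\alpha y$. The two remaining equations of (C7) reduce to $\Gamma_i^++\Gamma_i^-=\epsilon_i+\epsilon_{i+1}$. This holds because, on cellular chains of the square, the sum of the maps induced by $\min$ and $\max$ equals the sum of those induced by the two projections, as one checks on the four vertices and four edges.
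\end{proof}

Each $K_n$ is pointed in a unique way. Its identity is not zero, so we can fix an element $c_n\in K_n\sm Z$.

\begin{lemma}\label{L:bounded}
For each element $b$ of a model $X$ there is a $k$ such that $f(b)\in Z$ for all $n>k$ and all morphisms $f:X\to K_n$.
\end{lemma}

\begin{proof}
Let $X^{(k)}$ be the closure of the cells of dimension at most $k$ under the classical operations and under all inverses that exist in $X$. Then $X^{(k)}\in\K$, and $X$ is the colimit of the chain of the $X^{(k)}$. By Lemma~\ref{L:richter}, $b$ is the image of an element of some $X^{(k)}$. If $n>k$, then $f$ sends all cells of dimension at most $k$, and hence all cells of $X^{(k)}$, to the base point and its degeneracies. So $f$ is zero on $X^{(k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nogo}(i)]
If the product of the structures $K_n$ were a model, its element $(c_n)_n$ and its projections would contradict Lemma~\ref{L:bounded}.
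\end{proof}

For (ii) we use the following preservation theorem~\cite{BYP}, see also \cite[Theorem~2.1.21]{Kamsma}: a first-order theory whose models are closed under directed colimits of homomorphisms is axiomatised by sentences $\forall\bar x\,(\chi\Rightarrow\psi)$ with $\chi$ and $\psi$ positive existential. The idea is that a finite signature forces an ultraproduct of the $K_n$ to contain a non-trivial cell with trivial boundary. Composing infinitely many approximations of this cell yields an element that violates Lemma~\ref{L:bounded}.

\begin{proof}[Proof of Theorem~\ref{T:nogo}(ii)]
Suppose that both $Z$ and the signature are finite. Fix a non-principal ultrafilter $\U$ on the positive integers. Write $X^*$ and $f^*$ for ultrapowers and $d:X\to X^*$ for the diagonal, which is natural in $X$. Since $Z$ is finite, $Z^*=Z$. Hence ultraproducts of pointed objects are pointed, and an element $[x_n]$ of such an ultraproduct lies in $Z$ if and only if $x_n\in Z$ for almost all $n$. In particular, an ultraproduct of morphisms is zero if almost all of them are.

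\smallskip
\emph{Step 1: a cell with trivial boundary.} Let $Y=\prod_\U K_n$. It is not terminal, since $[c_n]\notin Z$. As $Z$ and the signature are finite, a first-order sentence expresses that there is exactly one homomorphism from $Z$. It holds in each $K_n$, hence in $Y$ by \L o\'s's theorem. So $Y$ has exactly one $0$-cell. Let $m\geq1$ be least such that $Y$ has more than one $m$-cell.

For pointed $X$, let $\Omega X$ be the set of $m$-cells all of whose faces equal the image of the base point under $\iota_{m-1}$. It is a monoid under $\star_1$, and pointed morphisms induce monoid homomorphisms. By the choice of $m$, there is a $v\in\Omega Y$ different from the unit $1$.

\smallskip
\emph{Step 2: composing with this cell.} By cocompleteness, there is a pointed object $G$ that is universally equipped with pointed morphisms $\kappa_n:K_n\to G$, for $n\geq1$, and a cell $\tau\in\Omega G$. Put $\kappa=\prod_\U\kappa_n:Y\to G^*$. Define pointed morphisms by
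\[
\begin{array}{lll}
\rho_j:G\to K_j, & \rho_j\kappa_j=\id,\quad \rho_j\kappa_n\text{ zero for }n\neq j, & \rho_j(\tau)=1,\\[2pt]
\sigma:G\to Y, & \sigma\kappa_n\text{ zero for all }n, & \sigma(\tau)=v,\\[2pt]
\theta:G\to G^*, & \theta\kappa_n=d\kappa_n, & \theta(\tau)=\kappa(v)\star_1d(\tau),
\end{array}
\]
and put $\rho=\prod_\U\rho_n:G^*\to Y$. We claim that
\begin{equation}\label{E:theta}
\rho_j^*\theta=d\rho_j,\qquad\sigma^*\theta=d\sigma,\qquad\rho\theta=\sigma.
\end{equation}
It suffices to check this on each $\kappa_n$ and on $\tau$. On $\kappa_n$, the first two equations follow from the naturality of $d$. The third holds there because $\rho_j\kappa_n$ is zero for almost all $j$. On $\tau$, the first two follow from naturality and the unit law, since $\rho_j^*\kappa$ and $\sigma^*\kappa$ are zero. For the third, $\rho\kappa=\id$, and $\rho d(\tau)=1$ because every $\rho_j$ is zero on the pointed object freely generated by $\tau$. So $\rho\theta(\tau)=v\star_11=v$.

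\smallskip
\emph{Step 3: finite approximations.} Choose maps of sets $\theta_n:G\to G$ with $\theta(x)=[\theta_n(x)]$ for every element $x$. Let $P$ be a finite substructure of $G$ and let $q\in\mathbb N$. By \L o\'s's theorem and~\eqref{E:theta}, almost all $n$ have the following properties.
\begin{enumerate}
\item[(a)] $\theta_n$ restricts to a homomorphism $P\to G$.
\item[(b)] $\sigma\theta_n=\sigma$ on $P$, and $\rho_j\theta_n=\rho_j$ on $P$ for all $j\leq q$.
\item[(c)] If $x\in P$ and $\sigma(x)\notin Z$, then $\rho_n\theta_n(x)\notin Z$.
\end{enumerate}

\emph{Step 4: the limit model.} By Lemma~\ref{L:richter} and the preservation theorem, $T$ is axiomatised by sentences $\forall\bar x\,(\chi_k\Rightarrow\psi_k)$, for $k\in\mathbb N$, with $\chi_k,\psi_k$ positive existential. Since $v\neq1$, the morphism $\sigma$ is not zero, so $\sigma(b_0)\notin Z$ for some element $b_0$ of $G$.

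We construct finite substructures $P_r$ of $G$, elements $b_r\in P_r$, homomorphisms $h_r:P_r\to P_{r+1}$ and integers $n_r$, starting from $P_0=\{b_0\}$ and $n_0=0$. Given $P_r$, choose $n_{r+1}>n_r$ satisfying (a)--(c) for $P=P_r$ and $q=n_r$. Let $h_r$ be the restriction of $\theta_{n_{r+1}}$ and let $b_{r+1}=h_r(b_r)$. If $k\leq r$ and $P_r\models\chi_k(\bar x)$, then $G\models\chi_k(h_r\bar x)$ and therefore $G\models\psi_k(h_r\bar x)$. Let $P_{r+1}$ consist of $h_r(P_r)$ and of witnesses for these finitely many existential statements.

Let $M$ be the colimit of the structures $P_r$ along the $h_r$, and let $b\in M$ be the common image of the $b_r$. A tuple that satisfies $\chi_k$ in $M$ comes from one that satisfies it in some $P_r$ with $r\geq k$. Its image satisfies $\psi_k$ in $P_{r+1}$, and hence in $M$. So $M$ is a model of $T$.

Fix $r\geq1$. By (b), the restrictions of $\rho_{n_r}$ to the $P_s$ with $s\geq r$ are compatible with the $h_s$. They induce a homomorphism $f_r:M\to K_{n_r}$. Also by (b), $\sigma(b_{r-1})=\sigma(b_0)\notin Z$. Thus (c) gives
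\[
f_r(b)=\rho_{n_r}\theta_{n_r}(b_{r-1})\notin Z.
\]
As the $n_r$ are unbounded, this contradicts Lemma~\ref{L:bounded}.
\end{proof}

\section{Conclusion}\label{S:concl}

Cubical $\omega$-categories, with or without connections and inverses, can be described on a single set by finitely many operations, finitely many Horn axioms and one dimension axiom. They can also be described on a single set by first-order axioms alone. Among axiomatisations that represent the terminal $\omega$-category by a finite set, Theorem~\ref{T:nogo} shows that both results are best possible: a finite signature requires an axiom that is not first-order, and a first-order theory requires an infinite signature and non-Horn axioms. Since these statements concern categories up to equivalence, by~\cite{ABS,Lucas} they also hold for strict globular $\omega$-categories and $(\omega,p)$-categories.

Two questions remain open. First, our proof of Theorem~\ref{T:nogo}(ii) uses the finiteness of the terminal model in an essential way. We have not excluded a finite non-Horn theory in which even the one-point $\omega$-category is encoded by an infinite structure. Second, the dyadic axioms were chosen to run parallel to the classical ones, and we do not claim that they are irredundant. Finding a minimal list is a natural task for automated provers. It would also test whether the absence of indices and arithmetic, which by Corollary~\ref{C:complete} loses no first-order theorem, helps proof search in practice.

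\end{document}
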